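\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
    \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
    \newtheorem*{remark}{Remark}

\newcommand{\A}{\ensuremath{\mathscr{A}}}
\newcommand{\C}{\ensuremath{\mathscr{C}}}
\renewcommand{\phi}{\ensuremath{\varphi}}
\newcommand{\ox}{\ensuremath{\otimes}}
\newcommand{\op}{\ensuremath{\mathrm{op}}}
\newcommand{\ra}{\ensuremath{\longrightarrow}}

\begin{document}
\title{Star-autonomy, stable finiteness, and antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper gives two conditions, neither restricting the growth of tensor
powers, which force an abelian $*$-autonomous category to be autonomous when
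its unit is simple and its dualizing object has non-zero tensor square. The
first needs no braiding. It shows that a stably finite bialgebra, of any
dimension, has a bijective antipode exactly when its finite dimensional
comodules admit some dualizing object, and it extends to quantum categories
with finitely many objects. The second concerns symmetric categories in
positive characteristic and covers the semisimple ones.
\end{abstract}
\maketitle

\section*{Introduction}

Day and Street~\cite{DS} proposed that what singles out the quantum groupoids
among quantum categories is $*$-autonomy in the sense of Barr~\cite{B}. A
quantum category is a monoidal comonad $G$ on a suitable monoidal category
$\C$, and Pastro and Street~\cite{PS} found structure on $G$ which carries a
$*$-autonomous structure on $\C$ up to the category $\C^G$ of coalgebras. Such
liftings are now well understood in terms of the Hopf condition;
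see~\cite{BV,BLV,CLS} and especially Hasegawa and Lemay~\cite{HL}. In that
work the duality of $\C^G$ is required to lie over the duality of $\C$. Here
we ask whether the requirement is superfluous. If the comodules have a
dualizing object, with nothing assumed about its relation to the duality of
vector spaces, must there be an antipode?

This is a case of the question of when $*$-autonomy implies autonomy, which
also arises in conformal field theory and in geometry~\cite{BK,BD}. The
strongest positive answers known to us are for braided categories. Etingof and
Penneys~\cite{EP} proved that a semisimple braided category whose unit is
simple and dualizing is autonomous, provided that it has moderate growth: for
each simple $X$, the endomorphism algebra of some $X^{\ox n}$ has dimension
less than $n!$. McRae~\cite{Mc} has recently removed semisimplicity in the
pivotal abelian case. Neither the braiding nor the growth condition can simply
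be omitted. For instance, crystals give a bialgebra with $*$-autonomous
comodules and no antipode.

We show that the reason for the failure of the crystal example is the only
possible one. The crystal bialgebra contains elements with $uv=1$ and
$vu\ne1$. Our main result, Theorem~\ref{thm-main}, says that if no matrix
algebra over a bialgebra $B$ contains such a pair, then $*$-autonomy of the
finite dimensional comodules is equivalent to the existence of a bijective
antipode. The hypothesis holds whenever $B$ is noetherian, satisfies a
polynomial identity, is residually finite dimensional, or lies in a finite von
Neumann algebra. There is no braiding, no semisimplicity, and no bound on the
number of simple comodules. The theorem is proved for quantum categories with
any finite set of objects; there one must also ask that the unit be simple and
that the dualizing object have non-zero tensor square.

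Our second result, Theorem~\ref{thm-p}, keeps a symmetry and dispenses with
the growth condition. In characteristic $p$, under the same two conditions on
the unit and dualizing object, and a Frobenius exactness condition which is
automatic for semisimple categories, a symmetric abelian $*$-autonomous
category is autonomous exactly when its tensor product is exact. This is false
in characteristic zero.

Several of the ideas have precedents. For commutative bialgebras, the passage
from invariant pairings to inverses is the rigidity criterion used for Nori
motives~\cite[Chapter~8]{HM}. Stable finiteness was made into a tool of Hopf
algebra theory by Skryabin~\cite{Sk}. Testing a pairing against permutations
of tensor factors is the method of~\cite{EP,Mc}, and our use of the cyclic
group of order $p$ adapts the standard proof that dimensions in a symmetric
tensor category lie in the prime field~\cite[Section~9.9]{EGNO}. We do not
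settle the question for quantum categories over a non-separable base, nor do
we know whether the second theorem holds for braidings.

Section~\ref{sec-pair} extracts from a dualizing object a supply of pairings
with values in the unit. Section~\ref{sec-qc} recalls quantum categories with
finitely many objects and expresses a pairing as a matrix equation.
Section~\ref{sec-sf} proves the main theorem. Section~\ref{sec-p} deals with
positive characteristic. The examples in Section~\ref{sec-eg} show what
happens when hypotheses are dropped.

\section{Dualizing objects and pairings}\label{sec-pair}

We write as if monoidal categories were strict, with unit $I$. As
in~\cite{PS}, an object $D$ of a monoidal category $\A$ is \emph{dualizing}
when there is an equivalence $S:\A^\op\ra\A$, with quasi-inverse $S'$, and
there are natural isomorphisms
\[
    \A(X,SY)\cong\A(X\ox Y,D)\cong\A(Y,S'X).
\]
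The category is \emph{$*$-autonomous} when such an object is given. Then
$SI\cong D$ and $S'D\cong I$. Moreover $\A$ is closed, so the tensor product
preserves colimits in each variable. If $\A$ is abelian, the tensor product is
therefore additive and preserves epimorphisms.

A \emph{pairing} is a morphism $\phi:X\ox Y\ra I$. It is \emph{perfect} when
there is a morphism $\kappa:I\ra Y\ox X$ with
\[
    (\phi\ox1)(1\ox\kappa)=1_X
    \qquad\text{and}\qquad
    (1\ox\phi)(\kappa\ox1)=1_Y.
\]
The category is \emph{autonomous} when every object is the first argument of a
perfect pairing and the second argument of another. In that case $I$ is
dualizing.

In an abelian category we say that $\phi$ \emph{separates $X$} when
$\phi(f\ox1)\ne0$ for every non-zero $f:K\ra X$, and similarly for $Y$.

\begin{definition}
An abelian $*$-autonomous category is \emph{non-singular} when $I$ is simple
and $D\ox D\ne0$.
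\end{definition}

When $D=I$ this only asks that $I$ be simple.

\begin{proposition}\label{prop-sep}
Every object $X$ of a non-singular $*$-autonomous category is separated by a
pairing $X\ox Y\ra I$ and by a pairing $Y'\ox X\ra I$.
\end{proposition}

\begin{proof}
Since $S$ is an equivalence, $D\cong SI$ is simple. The object
$Z=S'(D\ox D)$ is non-zero, so its identity corresponds to a non-zero morphism
$D\ox D\ox Z\ra D$. This in turn corresponds to a non-zero morphism
\[
    q:D\ox Z\ra S'D\cong I,
\]
which is an epimorphism because $I$ is simple. Let $e:X\ox S'X\ra D$ be the
evaluation, and put $Y=S'X\ox Z$ and $\phi=q(e\ox1)$. If $f:K\ra X$ is
non-zero then so is $e(f\ox1):K\ox S'X\ra D$, since it corresponds to $S'f$.
Hence $e(f\ox1)$ is an epimorphism, and so is $\phi(f\ox1)$. This gives the
first pairing. Reversing the tensor product gives the second.
\end{proof}

\section{Quantum categories with finitely many objects}\label{sec-qc}

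Fix a field $k$ and a finite non-empty set $O$. Let $\C$ be the category of
$O\times O$-graded vector spaces, with
\[
    (X\ox Y)_{ij}=\bigoplus_l X_{il}\ox Y_{lj}.
\]
A quantum category with object set $O$ is a linear cocontinuous monoidal
comonad $G$ on $\C$. Such comonads are the face algebras of
Hayashi~\cite{H98} in another form; see~\cite{Sz,DS}. We work with the
latter, and recall the facts we need from~\cite{H98,H99}.

A \emph{face algebra} is an algebra $B$ which is also a coalgebra, equipped
with orthogonal idempotents $p_{ij}$ (for $i,j\in O$) summing to $1$, such
that $\Delta$ is multiplicative and
\begin{gather*}
    \Delta(p_{ij})=\sum_l p_{il}\ox p_{lj},\qquad
    \epsilon(p_{ij})=\delta_{ij},\\
    \epsilon(uv)=\sum_{i,l,j}\epsilon(u\,p_{il})\,\epsilon(p_{lj}\,v).
\end{gather*}
When $O$ has one element this is a bialgebra. We do not assume that $B$ is
finite dimensional.

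The $G$-coalgebras are the left $B$-comodules. Write $\A$ for the abelian
category of finite dimensional ones. Each $X\in\A$ is $O\times O$-graded, and
comodule morphisms preserve the grading. Choose a homogeneous basis $(e_a)$,
with $e_a$ of degree $(s(a),t(a))$. The coaction is then
$e_a\mapsto\sum_b x_{ab}\ox e_b$, where
\begin{equation}\label{eq-deg}
    x_{ab}\in p_{s(a)s(b)}\,B\,p_{t(a)t(b)}
    \qquad\text{and}\qquad
    \Delta(x_{ab})=\sum_c x_{ac}\ox x_{cb}.
\end{equation}
The subcomodule generated by $e_a$ consists of the vectors
$\sum_b\lambda(x_{ab})e_b$ for linear forms $\lambda$ on $B$. If $Y$ has
matrix $(y_{cd})$, then $X\ox Y$ has as basis the $e_a\ox e_c$ with
$t(a)=s(c)$, and its matrix has entries $x_{ab}y_{cd}$. The unit $I$ has basis
$(e_i)_{i\in O}$, with $e_i$ of degree $(i,i)$, and matrix $(p_{ij})$.

By Tannaka duality, $\A$ is autonomous if and only if $B$ has a bijective
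antipode; see~\cite{U} for bialgebras and~\cite{H99} for face algebras.

\begin{proposition}\label{prop-unit}
If $I$ is simple then $p_{ij}\ne0$ for all $i,j\in O$.
\end{proposition}

\begin{proof}
The terms of $\Delta(p_{ij})=\sum_l p_{il}\ox p_{lj}$ are orthogonal
idempotents. So $p_{il}\ne0$ and $p_{lj}\ne0$ together imply $p_{ij}\ne0$. For
fixed $i$, the $e_j$ with $p_{ij}\ne0$ therefore span a subcomodule of $I$. It
contains $e_i$ because $\epsilon(p_{ii})=1$, so it is all of $I$.
\end{proof}

Now let $\phi:X\ox Y\ra I$ be a pairing in $\A$. Its underlying graded map is
a family of bilinear forms $X_{ij}\times Y_{ji}\ra k$. We put these in
diagonal form. That is, we choose homogeneous bases of $X$ and $Y$, a subset
$J$ of the index set for $X$, and an injection $a\mapsto a^*$ of $J$ into the
index set for $Y$, such that
\[
    s(a^*)=t(a),\qquad t(a^*)=s(a),\qquad
    \phi(e_a\ox e_{a^*})=e_{s(a)},
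\]
and $\phi$ vanishes on all other basis elements. The \emph{radicals} of $\phi$
are the graded subspaces
\[
    X^0=\operatorname{span}\{e_a\mid a\notin J\}
    \qquad\text{and}\qquad
    Y^0=\operatorname{span}\{e_c\mid c\notin J^*\}.
\]
In general they are not subcomodules. This is how a pairing can separate $X$
in $\A$ while being degenerate in $\C$.

\begin{proposition}\label{prop-eq}
For all $j\in O$ and all indices $a$ for $X$ and $c$ for $Y$,
\begin{equation}\label{eq-pair}
    \sum_{b\in J,\ s(b)=j}x_{ab}\,y_{cb^*}=
    \begin{cases}
        p_{s(a)j} & \text{if $a\in J$ and $c=a^*$,}\\
        0 & \text{otherwise.}
    \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
If $t(a)=s(c)$, apply the condition that $\phi$ is a comodule morphism to
$e_a\ox e_c$ and compare the coefficients of $e_j$. If $t(a)\ne s(c)$, the
right side is zero, and each term on the left is zero by~\eqref{eq-deg}.
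\end{proof}

\section{Stably finite monoidal comonads}\label{sec-sf}

\begin{definition}
An algebra $B$ is \emph{stably finite} when $uv=1$ implies $vu=1$ for square
matrices $u$ and $v$ over $B$ of any size. A quantum category is \emph{stably
finite} when its face algebra is.
\end{definition}

The condition passes to subalgebras and products. It holds for left or right
noetherian algebras, algebras with a polynomial identity, division algebras,
and finite von Neumann algebras; see~\cite{J} and~\cite[Section~1B]{L}.

Until Theorem~\ref{thm-main} we assume that $B$ is stably finite and $I$ is
simple, and we fix a pairing $\phi:X\ox Y\ra I$ in diagonal form.

For each pair of objects, equation~\eqref{eq-pair} supplies a one-sided inverse
for a morphism between two projective $B$-modules, which need not be
isomorphic. Summing over the pairs of equal objects makes the two modules the
same. Accordingly, we define $J\times J$ matrices $L$, $M$, and $E$ by
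\[
    L_{ab}=x_{ab}\quad\text{and}\quad M_{ba}=y_{a^*b^*}
    \qquad\text{when } t(a)=s(b),
\]
all other entries of $L$ and $M$ being zero, and by
\[
    E=\operatorname{diag}\big(p_{s(a)t(a)}\big)_{a\in J}.
\]

\begin{proposition}\label{prop-square}
We have $LM=E=ML$.
\end{proposition}

\begin{proof}
When $t(a)=s(b)$, it follows from~\eqref{eq-deg} that
\[
    x_{ab}\in p_{s(a)t(a)}\,B\,p_{s(b)t(b)}
    \qquad\text{and}\qquad
    y_{a^*b^*}\in p_{s(b)t(b)}\,B\,p_{s(a)t(a)}.
\]
So $L=ELE$ and $M=EME$. Equation~\eqref{eq-pair} with $j=t(a)$ gives $LM=E$.
Therefore $(L+1-E)(M+1-E)=1$. By stable finiteness the product in the other
order is also $1$, and this says $ML=E$.
\end{proof}

\begin{proposition}\label{prop-rad}
The radicals $X^0$ and $Y^0$ are subcomodules.
\end{proposition}

\begin{proof}
Take $a\notin J$ and put $i=t(a)$. Let $r$ be the row vector, indexed by
$b\in J$, with entry $x_{ab}$ when $s(b)=i$ and zero otherwise. We have $r=rE$
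by~\eqref{eq-deg}, and $rM=0$ by~\eqref{eq-pair}. So $r=rML=0$; that is,
\[
    x_{ab}=0\qquad\text{whenever $b\in J$ and $s(b)=i$.}
\]
Let $X_a$ be the subcomodule generated by $e_a$. Its elements involve no $e_b$
with $b\in J$ and $s(b)=i$. Hence $\phi(X_a\ox Y)$ lies in the span of the
$e_j$ with $j\ne i$. It is thus a proper subcomodule of $I$, so it is zero.
This means $X_a\subseteq X^0$. As $X^0$ is spanned by such $e_a$, it is a
subcomodule.

Next take $c\notin J^*$ and put $i=s(c)$. Let $w$ be the column vector,
indexed by $b\in J$, with entry $y_{cb^*}$ when $s(b)=i$ and zero otherwise.
Now $w=Ew$ and $Lw=0$, so $w=MLw=0$. If $Y_c$ is the subcomodule generated by
$e_c$, it follows that $\phi(X\ox Y_c)$ again lies in the span of the $e_j$
with $j\ne i$, and so is zero. Hence $Y_c\subseteq Y^0$.
\end{proof}

Proposition~\ref{prop-square} concerned only pairs of equal objects. The
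comultiplication spreads it to all pairs.

\begin{proposition}\label{prop-perfect}
The pairing $X/X^0\ox Y/Y^0\ra I$ induced by $\phi$ is perfect in $\A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-rad} we may suppose that $X^0$ and $Y^0$ are zero, so
that $J$ indexes the basis of $X$ and $J^*$ that of $Y$. Define a graded map
\[
    \kappa:I\ra Y\ox X,\qquad
    \kappa(e_j)=\sum_{t(a)=j}e_{a^*}\ox e_a.
\]
It satisfies the two triangle identities with $\phi$ in $\C$. We must see that
it is a comodule morphism. For $j\in O$ and $b,b'\in J$ put
\[
    u^j_{bb'}=\sum_{t(a)=j}y_{a^*b^*}\,x_{ab'}.
\]
The coaction sends $\kappa(e_j)$ to the sum of the
$u^j_{bb'}\ox e_{b^*}\ox e_{b'}$ with $s(b)=s(b')$. So what is required is
\begin{equation}\label{eq-coev}
    u^j_{bb'}=\delta_{bb'}\,p_{j\,t(b)}
    \qquad\text{whenever } s(b)=s(b').
\end{equation}

When $s(b)=s(b')=j$, this is an entry of the equation $ML=E$. Applying
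$\Delta$ in that case, we obtain
\[
    \sum_{c,c'\in J}u^j_{cc'}\ox y_{c^*b^*}\,x_{c'b'}
    =\delta_{bb'}\sum_{l\in O}p_{jl}\ox p_{l\,t(b)}.
\]
Now take any $d,d'\in J$ with $s(d)=s(d')$. Multiply the second tensor factor
on the left by $x_{db}$ and on the right by $y_{d'^*b'^*}$, and sum over all
$b$ and $b'$ with $s(b)=s(b')=j$. Two applications of~\eqref{eq-pair} turn the
left side into $u^j_{dd'}\ox p_{s(d)j}$. On the right side,
$x_{db}\,p_{l\,t(b)}$ is $x_{db}$ if $l=t(d)$ and is zero otherwise; so one
application of~\eqref{eq-pair} gives
$\delta_{dd'}\,p_{j\,t(d)}\ox p_{s(d)j}$. Thus
\[
    u^j_{dd'}\ox p_{s(d)j}=\delta_{dd'}\,p_{j\,t(d)}\ox p_{s(d)j}.
\]
By Proposition~\ref{prop-unit} we have $p_{s(d)j}\ne0$,
and~\eqref{eq-coev} follows.
\end{proof}

\begin{theorem}\label{thm-main}
Let $B$ be the face algebra of a stably finite quantum category with finitely
many objects, and suppose that the unit of the category $\A$ of finite
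dimensional $B$-comodules is simple. The following are equivalent.
\begin{enumerate}[{\upshape (i)}]
\item $\A$ has a dualizing object $D$ with $D\ox D\ne0$.
\item $\A$ is autonomous.
\item $B$ has a bijective antipode.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) was recalled in Section~\ref{sec-qc}, and
(ii) implies (i) with $D=I$. Assume (i), and let $X\in\A$. By
Proposition~\ref{prop-sep} there is a pairing $\phi:X\ox Y\ra I$ which
separates $X$. Its radical $X^0$ is a subcomodule by
Proposition~\ref{prop-rad}, and $\phi$ vanishes on $X^0\ox Y$; so $X^0=0$. By
Proposition~\ref{prop-perfect} we obtain a perfect pairing
$X\ox Y/Y^0\ra I$. In the same way, a pairing $Y'\ox X\ra I$ which separates
$X$ yields a perfect pairing with second argument $X$.
\end{proof}

When there is one object, the unit is one dimensional and a tensor product of
non-zero comodules is non-zero. So the side conditions disappear.

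\begin{corollary}\label{cor-bialg}
A stably finite bialgebra over a field is a Hopf algebra with bijective
antipode if and only if its category of finite dimensional comodules is
$*$-autonomous. In particular, this holds for every bialgebra which is left or
right noetherian, satisfies a polynomial identity, is residually finite
dimensional, or embeds in a division algebra or a finite von Neumann algebra.
\end{corollary}

\begin{remark}
The proof also covers the one-sided notion of~\cite{PS} when $D=I$. If $I$ is
left dualizing then each evaluation $X\ox S'X\ra I$ separates $X$. So, for
stably finite $B$ with simple unit comodule, every $X$ is the first argument
of a perfect pairing.
\end{remark}

\section{Positive characteristic}\label{sec-p}

In this section $\A$ is any symmetric abelian $*$-autonomous category. We make
no assumption on the length of objects or the size of hom groups. Write
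$[Y,V]$ for the internal hom, and put $Y^*=[Y,I]$.

Given $f:K\ra X\ox Y$ and a pairing $u:W\ox X\ra I$, we can form the
\emph{contraction}
\[
    (u\ox1)(1\ox f):W\ox K\ra Y.
\]
We call $f$ \emph{null at $X$} when all its contractions vanish. It suffices
to test the evaluation $X^*\ox X\ra I$, since every $u$ factors through it.
Using the symmetry, we can likewise speak of $f$ being null at $Y$.

\begin{proposition}\label{prop-null}
If every null morphism is zero then $\A$ is autonomous.
\end{proposition}

\begin{proof}
An object $Y$ of a symmetric closed category has a dual when the canonical
morphism $c:Y^*\ox V\ra[Y,V]$ is invertible for $V=Y$. We show that $c$ is
invertible for all $V$.

Suppose $f:K\ra Y^*\ox V$ satisfies $cf=0$. Then contracting $f$ against $Y$
gives the zero morphism $Y\ox K\ra V$. So, for any pairing $u:W\ox V\ra I$,
contracting $f$ against both $Y$ and $W$ gives the zero morphism
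$W\ox K\ox Y\ra I$. Its transpose $W\ox K\ra Y^*$ is the contraction of $f$
by $u$. Thus $f$ is null at $V$, so $f=0$. Hence $c$ is a monomorphism.

We may write $V=SX$, so that $[Y,V]\cong S(X\ox Y)$. Up to isomorphism, every
morphism out of this object has the form $Sf$ for some $f:K\ra X\ox Y$. Let
$g:Y^*\ox K\ra X$ be the contraction of $f$ by the evaluation for $Y$. Then
\[
    Sf\circ c:Y^*\ox SX\ra SK
    \qquad\text{and}\qquad
    Sg:SX\ra S(Y^*\ox K)
\]
correspond to the same morphism $Y^*\ox SX\ox K\ra D$, namely the one obtained
by following $f$ with the two evaluations. So $Sf\circ c=0$ implies $g=0$.
Then $f$ is null at $Y$, so $f=0$. Hence $c$ is an epimorphism.
\end{proof}

Now let $p$ be a prime and suppose that $\A$ has \emph{characteristic $p$}:
all its hom groups are annihilated by $p$. For any object $P$, write $\sigma$
for the cyclic permutation of the factors of $P^{\ox p}$.

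\begin{definition}\label{def-frob}
We call $\A$ \emph{Frobenius exact} when, for every epimorphism
$\epsilon:P\ra I$, the restriction of $\epsilon^{\ox p}$ to the kernel of
$\sigma-1$ is non-zero.
\end{definition}

For symmetric tensor categories this is a form of the condition of the same
name studied in~\cite{CEO}. It holds whenever $I\ne0$ and epimorphisms onto
$I$ split: if $\eta$ is a section of $\epsilon$, then $\eta^{\ox p}$ is fixed
by $\sigma$ and is a section of $\epsilon^{\ox p}$.

\begin{theorem}\label{thm-p}
Let $\A$ be a non-singular symmetric $*$-autonomous category of characteristic
$p$ which is Frobenius exact. Then $\A$ is autonomous if and only if its
tensor product is exact.
\end{theorem}

\begin{proof}
Tensoring with an object which has a dual is exact. For the converse, by
Proposition~\ref{prop-null} and the symmetry, it is enough to derive a
contradiction from a non-zero $f:K\ra X\ox Y$ which is null at $X$.

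By Proposition~\ref{prop-sep} there is a pairing $\phi:X\ox Y\ox Z\ra I$ which
separates $X\ox Y$. Put
\[
    P=K\ox Z,\qquad W=Y\ox Z,\qquad m=f\ox1:P\ra X\ox W.
\]
Then $\epsilon=\phi m:P\ra I$ is non-zero, and so is an epimorphism. Put
$A=X^{\ox p}$ and $C=W^{\ox p}$. Taking $p$th tensor powers of $m$ and $\phi$,
and regrouping the factors, we obtain
\[
    \mu:P^{\ox p}\ra A\ox C
    \qquad\text{and}\qquad
    \Phi:A\ox C\ra I
\]
satisfying
\begin{equation}\label{eq-equiv}
    \mu\sigma=(\sigma\ox\sigma)\mu,\qquad
    \Phi(\sigma\ox\sigma)=\Phi,\qquad
    \Phi\mu=\epsilon^{\ox p}.
\end{equation}

Suppose $0<j<p$. In the composite $\Phi(\sigma^j\ox1)\mu$, the copy of $X$
produced by the first copy of $f$ is paired, by means of $\phi$, with a copy
of $W$ produced by a different copy of $P$. So, up to symmetries, this
composite factors through the tensor product of a contraction of $f$ with an
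identity morphism. It is therefore zero. Writing
$N=1+\sigma+\dots+\sigma^{p-1}$, we conclude that
\begin{equation}\label{eq-norm}
    \Phi(N\ox1)\mu=\epsilon^{\ox p}.
\end{equation}

Let $\iota:T\ra P^{\ox p}$ be the kernel of $\sigma-1$. By~\eqref{eq-equiv} we
have $(\sigma^j\ox1)\mu\iota=(1\ox\sigma^{-j})\mu\iota$ for all $j$. So we may
put
\[
    h=(N\ox1)\mu\iota=(1\ox N)\mu\iota.
\]
Let $A_0\subseteq A$ and $C_0\subseteq C$ be the images of $N$. The tensor
product is exact, so $A_0\ox C$ and $A\ox C_0$ are subobjects of $A\ox C$, and
$h$ factors through both. Their intersection is the kernel of
\[
    A_0\ox C\ra A_0\ox(C/C_0)\ra A\ox(C/C_0).
\]
The second arrow is a monomorphism, so this kernel is $A_0\ox C_0$, which is
the image of $N\ox N$. However, by~\eqref{eq-equiv},
\[
    \Phi(N\ox N)=\sum_{i,j=0}^{p-1}\Phi(\sigma^{i-j}\ox1)
    =p\,\Phi(N\ox1)=0.
\]
Hence $\Phi h=0$. By~\eqref{eq-norm} this says $\epsilon^{\ox p}\iota=0$,
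contrary to Frobenius exactness.
\end{proof}

In a semisimple category all epimorphisms split and all additive functors are
exact. So the symmetric case of the theorem of~\cite{EP} needs no growth
condition in positive characteristic.

\begin{corollary}\label{cor-ss}
Every semisimple non-singular symmetric $*$-autonomous category of positive
characteristic is autonomous.
\end{corollary}

\begin{corollary}
Let $G$ be an additive symmetric monoidal comonad on a semisimple abelian
symmetric monoidal category $\C$ of positive characteristic, with biadditive
tensor product. If $\C^G$ is $*$-autonomous and non-singular then it is
autonomous.
\end{corollary}

\begin{proof}
The comonad is exact, so $\C^G$ is abelian and the symmetric strict monoidal
underlying functor $\C^G\ra\C$ is exact and faithful. Both exactness of the
tensor product and the condition of Definition~\ref{def-frob} can therefore be
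checked in $\C$, where they hold. Apply Theorem~\ref{thm-p}.
\end{proof}

\section{The crystal and matching examples}\label{sec-eg}

We make no claim to the constructions in this section. They are included to
show the roles of the hypotheses.

\subsection{Crystals}

Crystals for $\mathfrak{sl}_2$ are finite disjoint unions of strings $X_n$
having $n+1$ elements. Kashiwara's rule~\cite{K} makes the cartesian product
of two crystals into a crystal, associatively, and $X_m\ox X_n$ decomposes
according to the Clebsch--Gordan formula. Passing to linear spans gives a
semisimple monoidal category $\A$ with simple objects $X_n$ and a faithful
monoidal functor to vector spaces. So $\A$ is the category of finite
dimensional comodules for a bialgebra $B$; compare Smith~\cite{Sm}. The space
$\A(X_m\ox X_n,I)$ is one dimensional for $m=n$ and zero otherwise. Hence $I$
is dualizing.

Label the basis of $X_1$ so that the trivial component of $X_1\ox X_1$ is
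$e_1\ox e_2$. The pairing $X_1\ox X_1\ra I$ is the corresponding coordinate,
which has rank one. So $X_1$ has no dual and $B$ has no antipode.
Equation~\eqref{eq-pair} gives
\[
    x_{11}x_{22}=1\qquad\text{and}\qquad x_{21}x_{22}=0.
\]
Since $X_1$ is simple we have $x_{21}\ne0$, and therefore
$x_{22}x_{11}\ne1$. Thus stable finiteness cannot be omitted from
Corollary~\ref{cor-bialg}. By that corollary, every bialgebra with
$*$-autonomous comodules and no bijective antipode has a pair of this kind in
one of its matrix algebras.

\subsection{Matchings}

The next example is a large-dimension limit of the Brauer category. For finite
sets $a_1,\dots,a_n$, let $H(a_1,\dots,a_n)$ be the vector space having as
basis the perfect matchings of $a_1+\dots+a_n$ in which no pair lies within a
single $a_i$. Cutting the pairs which join the first $r$ sets to the others
gives isomorphisms
\[
    H(a_1,\dots,a_n)\cong
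    \int^{c}H(a_1,\dots,a_r,c)\ox H(c,a_{r+1},\dots,a_n),
\]
where the coend is over the groupoid of finite sets and bijections. Successive
cuts commute, so we have a symmetric promonoidal structure on this groupoid.
Let $\A$ be the category of finite dimensional representations of the groupoid
which vanish on all large sets, with the convolution product~\cite{D}
\[
    (X\ox Y)(c)=\int^{a,b}X(a)\ox Y(b)\ox H(a,b,c).
\]
The unit $I$ is $k$ placed at the empty set. It is simple, and epimorphisms
onto it split. Since $H(a,b,\emptyset)$ is spanned by the bijections from $a$
to $b$, the object $I$ is dualizing, with $S$ given by linear duality.

Let $X$ be $k$ placed at the singletons. A dual of $X$ would have to be
$SX\cong X$. Up to scalars there is only one morphism $\kappa:I\ra X\ox X$ and
only one $\phi:X\ox X\ra I$. The value of $X^{\ox3}$ at a singleton has as
basis the three matchings of four points. The morphism $1\ox\kappa$ picks out
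one of them, while $\phi\ox1$ is the coordinate of a different one. So
$(\phi\ox1)(1\ox\kappa)=0$, and $X$ has no dual.

In characteristic zero $\A$ is semisimple, so Corollary~\ref{cor-ss} fails
there. In characteristic $p$ it is non-singular and Frobenius exact, so
exactness of the tensor product in Theorem~\ref{thm-p} is not automatic.

\subsection{A singular dualizing object}

Let $\A$ consist of pairs $(V_0,V_1)$ of finite dimensional vector spaces,
with
\[
    (V_0,V_1)\ox(W_0,W_1)=
    \big(V_0\ox W_0,\ (V_0\ox W_1)\oplus(V_1\ox W_0)\big).
\]
This category is symmetric and semisimple, with simple unit $(k,0)$. The
object $D=(0,k)$ is dualizing. However $D\ox D=0$, so $D$ has no dual.
Regarding $(V_0,V_1)$ as an upper triangular $2\times2$ matrix of vector
spaces with equal diagonal entries exhibits $\A$ as the finite dimensional
comodules for a five dimensional face algebra. So the condition $D\ox D\ne0$
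is needed in both Theorem~\ref{thm-main} and Theorem~\ref{thm-p}. Taking the
product of $\A$ with the category of finite dimensional vector spaces shows
that simplicity of the unit cannot be omitted either.

\end{document}
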